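\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,setspace}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Vr}{V^{\mathrm{rob}}}
\newcommand{\Vf}{V^{\mathrm{fix}}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\onehalfspacing
\title{INVARIANT CHARGES IN STOCHASTIC GAMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate finite zero-sum stochastic games by translation-invariant charges (Banach limits) on the set of dates, following a research program of Neyman. A player who must do well under all such charges at once gains nothing from memory or from the calendar: he can guarantee exactly what stationary strategies guarantee. Under the continuum hypothesis, or Martin's axiom, a single charge holds him to this amount in every game, even though he knows the charge. Every number between this amount and the Mertens--Neyman value is then the lower value for some charge.
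\end{abstract}
\maketitle

\section{Introduction}

The undiscounted theory of zero-sum stochastic games is built on averages that start at date one. Under this criterion every finite game has a value (Mertens and Neyman, 1981). The strategies that achieve it make use of the fixed starting date: they may tolerate a long stretch of bad payoffs, provided that it comes late enough. A player who cares about a long stretch of dates, but does not know where it lies, cannot afford to do so.

Translation-invariant charges describe such concerns. A charge is a finitely additive probability on the set of dates, and a player uses it to integrate his expected stage payoffs. For a single decision maker, the choice of an invariant charge does not affect the optimal payoff. In games it does. Neyman (2026a) studies these criteria in the Big Match, and closes with a research program for general games, organized around two benchmarks. The \textit{robust guarantee} $\Vr$ is what the maximizer can secure with one strategy under all invariant charges. The \textit{fixed-charge guarantee} $\Vf$ is what he can secure under every invariant charge if he is told the charge beforehand. The program also asks which numbers between these benchmarks and the value are lower values for some charge.

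In this paper we address these questions for all finite games. Our main result is that $\Vr$ equals the best long-run average payoff that can be guaranteed by a \textit{stationary} strategy. Thus a supremum over arbitrary strategies and an infimum over charges reduce to finitely many quadratic inequalities. The reason is roughly as follows. Non-stationary strategies do better than stationary ones by backing their threats with risks that vanish over time. A vanishing threat can deter persistent misbehavior. It cannot deter an opponent who misbehaves during a sparse sequence of long intervals, and some invariant charge looks only at those intervals.

Our second result is that, under the continuum hypothesis or Martin's axiom, one charge is least favorable in all games simultaneously. Hence $\Vf=\Vr$, and a game has a value under every invariant charge if and only if both players have stationary $\ve$-optimal strategies. We do not obtain this result from the usual axioms of set theory (ZFC) alone. We show instead that, already in a four-state game, the equality $\Vf=\Vr$ implies the existence of an ultrafilter with a strong summability property. Everything else in the paper is proved in ZFC, including the fact that the lower values form an interval.

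\subsubsection*{Related Literature}
The Big Match (Blackwell and Ferguson, 1968) shows that stationary strategies may guarantee less than the value. The standard proof that Markov strategies fail there lets the opponent wait until little risk remains, and only then attack. Our argument extends this idea to arbitrary games and strategies, and to infinitely many attacks.

Closest to our main result is Flesch, Thuijsman and Vrieze (2001). They show that, under the average criterion, stationary strategies do as well as several restricted classes of strategies, such as those that use finitely many mixed actions. Chatterjee and Ibsen-Jensen (2015) show that if finite-memory strategies approach the largest stage payoff, then so do stationary ones. These papers restrict the strategies and keep the criterion. We leave the strategies unrestricted and strengthen the criterion. Our Lemma \ref{lem:trap} combines a restricted game, in the manner of Flesch, Thuijsman and Vrieze (1998), with the argument for easy initial states of Thuijsman and Vrieze (1991).

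Robustness to time preferences is studied by Neyman (2023) for Markov decision processes, and by Neyman (2026b) for games. The latter paper considers nonincreasing weights on dates, under which robustness costs nothing. Invariant charges need not favor early dates, and this reverses the conclusion. Flesch, Predtetchinski, Sudderth and Venel (2026) study decision problems under general charges.

Section 2 presents an example. Sections 3 and 4 deal with the robust and the fixed-charge guarantee, respectively. Section 5 draws two consequences that do not involve charges.

\section{An Example}\label{sec:example}

The game below has two ordinary states, \textsf{high} and \textsf{low}, and two absorbing states, $0^*$ and $1^*$, with payoffs $0$ and $1$. Each cell gives the payoff of player 1, who chooses the row, and the next state. Play starts at \textsf{high}.\footnote{The device of requiring two mistakes for an irreversible loss is used by Flesch, Thuijsman and Vrieze (1999) to separate Markov from stationary strategies.}
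\[
\begin{array}{c|cc}
\textsf{high}&\textsf{left}&\textsf{right}\\ \hline
\textsf{wait}&1,\ \textsf{high}&0,\ \textsf{high}\\
\textsf{go}&1,\ \textsf{low}&0,\ 1^*
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\textsf{low}&\textsf{left}&\textsf{right}\\ \hline
\textsf{wait}&0,\ \textsf{high}&0,\ \textsf{low}\\
\textsf{go}&0,\ 0^*&0,\ \textsf{high}
\end{array}
\]

Stationary strategies guarantee nothing. If player 1 never goes at \textsf{high}, player 2 always plays \textsf{right}. If he sometimes goes at \textsf{high} but never at \textsf{low}, player 2 plays \textsf{left} until \textsf{low} is reached, and \textsf{right} thereafter. If he sometimes goes at both states, playing \textsf{left} throughout leads to $0^*$ almost surely.

Vanishing risks do much better. Take numbers $p_t\in[0,1]$ with $\sum_t p_t^{3/2}<\infty$. Let player 1 go with probability $p_t$ if the state at date $t$ is \textsf{high}. If this leads to \textsf{low}, let him go with the constant probability $\sqrt{p_t}$ until that visit ends. Call this strategy $\sigma^p$. Fix a reply, and let $r_t$ be the probability that at date $t$ the state is \textsf{high} and player 2 plays \textsf{right}. The expected payoff $\gamma_t$ at date $t$ satisfies
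\begin{equation}\label{eq:example}
\gamma_t\ge 1-r_t-\sum_u p_u^{3/2}-o(1),\qquad\text{and}\qquad \sum_t p_tr_t\le 1 .
\end{equation}
Indeed, the last sum is the probability of reaching $1^*$. A visit to \textsf{low} is triggered at date $u$ with probability at most $p_u$. It ends no later than the first \textsf{left}, so it ends in $0^*$ with probability at most $\sqrt{p_u}$. At each date it ends with probability at least $\sqrt{p_u}$. Hence the probability of \textsf{low} at date $t$ is at most $\sum_{u<t}p_u(1-\sqrt{p_u})^{t-u-1}$. This tends to zero by dominated convergence, because $p(1-\sqrt p)^j\le\min\{p,j^{-2}\}$ for $j\ge1$.

With $p_t=\rho/t$ and $\rho$ small, \eqref{eq:example} and Kronecker's lemma show that the averages of $r_t$ vanish. So the value of the game is $1$. Yet player 2 can play \textsf{right} on any set of dates over which $p$ has a small sum, and such a set may contain arbitrarily long intervals. Might a cleverer strategy protect all long intervals? Theorem \ref{thm:robust} says that none does.

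\section{The Robust Guarantee}

\subsection{Notation and Definitions}

A stochastic game consists of finite sets $S$, $A$ and $B$ of states and of actions for players 1 and 2, a payoff function $g:S\times A\times B\to[0,1]$, and transition probabilities $q(\cdot\mid s,a,b)\in\Delta S$. Both are extended multilinearly to mixed actions. Player 1 maximizes, and states and actions are observed. For $f:S\to\mathbb R$ we write
\[
Pf(s,x,y):=\sum_{s'}q(s'\mid s,x,y)f(s').
\]
Given an initial state $s$ and behavior strategies $\sigma$ and $\tau$, let $\gamma_t$ denote the expected payoff at date $t\in\N=\{1,2,\ldots\}$.

A charge $\mu$ is a finitely additive probability on all subsets of $\N$. It is \textbf{invariant} if $\mu(E+1)=\mu(E)$ for all $E$. The set $\I$ of invariant charges is convex, and compact in the topology of setwise convergence. An invariant charge vanishes on finite sets, and gives the same integral to a bounded sequence and to its shift. Payoffs are
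\[
\mu(\sigma,\tau)(s):=\int_{\N}\gamma_t\,\mu(dt).
\]

\begin{defn}
The \textbf{lower value} for $\mu$ is $V_\mu(s):=\sup_\sigma\inf_\tau\mu(\sigma,\tau)(s)$. The \textbf{robust} and the \textbf{fixed-charge guarantees} are
\[
\Vr(s):=\sup_\sigma\inf_\tau\inf_{\mu\in\I}\mu(\sigma,\tau)(s),
\qquad
\Vf(s):=\inf_{\mu\in\I}V_\mu(s).
\]
\end{defn}
Clearly $\Vr\le\Vf$. We write $v(s)$ for the value of Mertens and Neyman (1981). For every $\ve>0$, each player has a strategy that guarantees $v(s)$, up to $\ve$, in all games of sufficiently long finite duration with averaged payoffs.

A stationary strategy of player 1 is a family $x=(x_s)_{s\in S}$ of mixed actions. Let
\[
w_x(s):=\inf_\tau\liminf_{N\to\infty}\frac1N\sum_{t=1}^N\gamma_t,
\qquad w(s):=\sup_x w_x(s).
\]
We call $w$ the \textbf{stationary guarantee}.

Finally, a set $E\subset\N$ is \textbf{thick} if it contains arbitrarily long intervals of integers. Every thick set has measure one for some $\mu\in\I$: take a cluster point of the uniform distributions on longer and longer intervals within it.

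\subsection{A Lower Bound}

\begin{defn}
A stationary strategy $x$ \textbf{secures} $f:S\to\mathbb R$ if
\begin{equation}\label{eq:sub1}
Pf(s,x_s,b)\ge f(s)\quad\text{for all }s,b,
\end{equation}
and there is $h:S\to\mathbb R$ such that, whenever \eqref{eq:sub1} is an equality,
\begin{equation}\label{eq:sub2}
g(s,x_s,b)+Ph(s,x_s,b)-h(s)\ge f(s).
\end{equation}
\end{defn}
Adding a large multiple of $f$ to $h$ makes \eqref{eq:sub2} hold for all $s,b$. For that choice of $h$, and against any $\tau$,
\begin{equation}\label{eq:telescope}
\gamma_t\ge f(s_1)+\E h(s_t)-\E h(s_{t+1})\quad\text{for all }t .
\end{equation}
It follows that $f\le w_x$, and that $\mu(x,\tau)\ge f$ for every $\mu\in\I$.

\begin{lemma}\label{lem:secure}
For every $\theta>0$, some stationary strategy secures a function $f$ with $w-\theta\le f\le w$.
\end{lemma}
The proof is in Appendix A, as are the other proofs omitted from this section. The lemma gives $\Vr\ge w$.

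\subsection{A Characterization}

\begin{thm}\label{thm:robust}
In every finite zero-sum stochastic game, $\Vr=w$.
\end{thm}

\begin{corollary}
$\Vr(s)$ is the supremum of $f(s)$ over all $(x,f,h)$ that satisfy \eqref{eq:sub1} and \eqref{eq:sub2} for all states and all $b$. In particular, by the Tarski--Seidenberg theorem, it is a computable algebraic number when the data are rational.
\end{corollary}

The theorem follows by taking $E=\N$ in the next proposition. We need the general statement in Section \ref{sec:fixed}.

\begin{proposition}\label{prop:attack}
Fix a state $s$, a strategy $\sigma$, a number $\ve>0$ and a thick set $E$. There are a strategy $\tau$ and a thick set $E'\subset E$ such that $\mu(\sigma,\tau)(s)\le w(s)+\ve$ for every $\mu\in\I$ with $\mu(E')=1$.
\end{proposition}

The proof has two steps.
\begin{itemize}
\item[1.] If player 1 takes no risk at all, player 2 can lead him with positive probability into a \textit{trap}, where payoffs are low and the stationary guarantee does not rise.
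\item[2.] Player 2 first extracts almost all the risk that $\sigma$ contains. A compactness argument then turns positive probability, at a random date, into probability close to one, at a deterministic date.
\end{itemize}

\subsubsection{Traps}

The only property of $w$ that we need is that it cannot be improved locally.

\begin{lemma}\label{lem:improve}
Let $Z\subset S$ be nonempty, with $w$ equal to a constant $c$ on $Z$. There are no mixed actions $(x_s)_{s\in Z}$, function $h:Z\to\mathbb R$ and number $\theta>0$ such that each pair $(s,b)\in Z\times B$ satisfies one of the following:
\begin{itemize}
\item[(i)] $Pw(s,x_s,b)>c$;
\item[(ii)] $q(Z\mid s,x_s,b)=1$ and $g(s,x_s,b)+Ph(s,x_s,b)-h(s)\ge c+\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there are. Decrease $\theta$ so that $Pw(s,x_s,b)>c+2\theta$ in case (i). Let $x^0$ secure some $f^0$ with $w-\theta\le f^0\le w$, by means of $h^0$. Extend $x$ and $h$ to $S$ by using $x^0$ and $h^0$ outside $Z$. Let $f=c+\theta$ on $Z$ and $f=f^0$ elsewhere. Then $f\ge f^0$, strictly on $Z$.

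We check that $x$ secures $f$. For $s\in Z$, in case (i) we have $Pf\ge Pw-\theta>f(s)$. In case (ii), \eqref{eq:sub1} is an equality and \eqref{eq:sub2} holds. For $s\notin Z$ we have $Pf\ge Pf^0\ge f^0(s)=f(s)$. Equality requires that $Pf^0=f^0(s)$ and that $Z$ be reached with probability zero, so \eqref{eq:sub2} is inherited from $(f^0,h^0)$. Hence $w\ge c+\theta$ on $Z$, a contradiction.
\end{proof}

Call an action $b$ \textbf{free} at $(s,x)$ if $Pw(s,x,b)\le w(s)$. Taking $Z=\{s\}$ in Lemma \ref{lem:improve} shows that there is a free action at every $(s,x)\in S\times\Delta A$. For a nonempty set $Z$ on which $w$ is constant, and $s\in Z$, let
\[
X_Z(s):=\{x\in\Delta A\mid q(Z\mid s,x,b)=1\text{ for every }b\text{ that is free at }(s,x)\}.
\]
Call $Z$ \textbf{viable} if $X_Z(s)\ne\emptyset$ for all $s\in Z$.

\begin{lemma}[Trap Lemma]\label{lem:trap}
Let $Z$ be viable, with $w=c$ on $Z$. There are a nonempty set $T\subset Z$, a stationary strategy $y$ of player 2, and $h:S\to\mathbb R$ such that, for all $s\in T$ and $x\in X_Z(s)$,
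\begin{equation}\label{eq:trap}
q(T\mid s,x,y_s)=1\quad\text{and}\quad g(s,x,y_s)+Ph(s,x,y_s)-h(s)\le c .
\end{equation}
\end{lemma}
We fix one such triple $(T^Z,y^Z,h^Z)$ for each viable $Z$, and a number $K$ with $K\ge2\|h^Z\|_\infty$ for all of them.

Player 2 knows $\sigma$, so he faces a decision problem whose state is a \textbf{position} $k=(s,\sigma)$: the current state, together with the continuation strategy of player 1. With the product topology, the set $\K$ of positions is compact and metrizable. Let $x(k)$ be the current mixed action of player 1. Let $Q(\cdot\mid k,b)$ be the law of the next position when player 2 plays $b$. It has finite support, and $\int F\,dQ(\cdot\mid k,b)$ is continuous in $k$ whenever $F$ is continuous. We regard functions of the state as functions of the position, and call $b$ free at $k$ if it is free at $(s,x(k))$.

Fix $\eta\in(0,1/2)$, and let $\varphi:=w-\eta w^2$. This is a strictly increasing and strictly concave function of $w$, and $w-\eta\le\varphi\le w$. By Jensen's inequality,
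\begin{equation}\label{eq:jensen}
b\text{ is free at }(s,x)\ \Longrightarrow\ P\varphi(s,x,b)\le\varphi(s),
\end{equation}
with equality only if the next state has the same value of $w$ almost surely. Define
\[
m_0:=\varphi,\qquad m_{N+1}(k):=\min_b\int m_N\,dQ(\cdot\mid k,b).
\]
Thus $m_N(k)$ is the lowest expectation of $\varphi$ that player 2 can bring about after $N$ stages. Each $m_N$ is continuous, and $m_N\le\varphi$ by \eqref{eq:jensen}. A position is \textbf{safe} if $m_N(k)=\varphi(k)$ for all $N$. The safe positions form a closed set.

\begin{lemma}\label{lem:safe}
If $k$ is safe and $b$ is free at $k$, then almost surely the next position is safe and has the same value of $w$.
\end{lemma}
\begin{proof}
For every $N$, we have $\varphi(k)=m_{N+1}(k)\le\int m_N\,dQ\le\int\varphi\,dQ\le\varphi(k)$, where $Q=Q(\cdot\mid k,b)$. So all these inequalities are equalities.
\end{proof}

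For viable $Z$, let $\C_Z$ consist of the safe positions, with state in $T^Z$, from which the following holds. If player 2 follows $y^Z$, then almost surely, at every date, the current state and mixed action of player 1 satisfy \eqref{eq:trap} for $(T^Z,y^Z,h^Z)$. The expected violation of \eqref{eq:trap} at a given date is continuous in the initial position, so $\C_Z$ is closed.

At a position in $\C_Z$, every action used by $y^Z$ keeps the state in $T^Z$, and is therefore free. By Lemma \ref{lem:safe}, play under $y^Z$ remains in $\C_Z$. Starting from $(s,\sigma)\in\C_Z$, we thus have, under $y^Z$,
\begin{equation}\label{eq:intrap}
w(s_t)=w(s)\ \text{ for all }t,\qquad \sum_{t\in J}\gamma_t\le|J|\,w(s)+K\ \text{ for every interval }J .
\end{equation}
Let $\C:=\bigcup_Z\C_Z$. This is a closed set.

\begin{lemma}\label{lem:reach}
From every safe position, some finite sequence of free actions and transitions of positive probability leads to $\C$.
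\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of positions that can be reached in this way, including the initial one, and let $Z$ be the set of their states. By Lemma \ref{lem:safe}, these positions are safe, and $w$ is constant on $Z$. By construction, $x(k)\in X_Z(s)$ for each $k=(s,\sigma)\in\mathcal D$. So $Z$ is viable.

Take a position in $\mathcal D$ whose state lies in $T^Z$. It satisfies \eqref{eq:trap}. Hence the actions used by $y^Z$ are free, and the next position again lies in $\mathcal D$, with state in $T^Z$. By induction, the position belongs to $\C_Z$.
\end{proof}

\subsubsection{From Traps to Windows}

Lemma \ref{lem:reach} gives no bound on the probability of reaching a trap, and an arbitrary strategy need never become safe. The next lemma overcomes both difficulties by passing to limits of distributions over positions.

\begin{lemma}[Window Lemma]\label{lem:window}
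Fix an initial state, strategies $\sigma$ and $\tau^0$, a thick set $E$, integers $t_0,n\ge1$, and $\kappa>0$. Let $e$ be the expectation of $\varphi(s_{t_0})$ under $(\sigma,\tau^0)$. There are a date $t\ge t_0$ and a strategy $\tau$, equal to $\tau^0$ before date $t_0$, such that $W:=\{t,\ldots,t+n-1\}\subset E$ and, under $(\sigma,\tau)$,
\[
\E\varphi(s_{t+n})\le e+\kappa,\qquad
\sum_{u\in J}\gamma_u\le|J|(e+\eta+\kappa)+K\ \text{ for every interval }J\subset W .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:attack}]
We may assume that $\ve<1$. Let $\eta=\ve/4$. Apply Lemma \ref{lem:window} for $i=1,2,\ldots$, with $n=i$ and $\kappa=2^{-i}\ve/4$. Start with $t_0=1$. Afterwards, let $\tau^0$ be the strategy just obtained, and let $t_0$ be the first date after the window just obtained. No step alters play up to the end of the previous window, so this defines one strategy $\tau$ and windows $W_i\subset E$ of length $i$.

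Initially $e=\varphi(s)\le w(s)$, so $e+\kappa\le w(s)+\ve/4$ at every step. Hence the payoffs over any interval $J\subset W_i$ sum to at most $|J|(w(s)+\ve/2)+K$. Choose an integer $n_0>2K/\ve$. Let $E'$ be the set of dates $t$ such that $\{t,\ldots,t+n_0-1\}$ is contained in some $W_i$. This is a thick subset of $E$. If $\mu\in\I$ and $\mu(E')=1$, then by invariance
\[
\mu(\sigma,\tau)(s)=\int\frac{\gamma_t+\cdots+\gamma_{t+n_0-1}}{n_0}\,\mu(dt)\le w(s)+\ve .\qedhere
\]
\end{proof}

\section{The Fixed-Charge Guarantee}\label{sec:fixed}

\subsection{A Least Favorable Charge}

In Proposition \ref{prop:attack}, the charge is chosen after the strategy. To reverse the order, we must deal with continuum many strategies. We use the following principle, known as $\mathfrak p=\mathfrak c$.

\medskip
\noindent\textbf{(P)} \textit{Consider a family of fewer than continuum many subsets of a countable set, all of whose finite intersections are infinite. Then some infinite set is contained in each member of the family, up to finitely many elements.}
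\medskip

Principle (P) follows from the continuum hypothesis, and from Martin's axiom (see Blass, 2010). In particular, it is consistent with ZFC.

\begin{thm}\label{thm:fixed}
Assume {\rm(P)}. There is $\mu^*\in\I$ such that $V_{\mu^*}=w$ in every finite zero-sum stochastic game. Hence $\Vf=\Vr=w$, and the infimum that defines $\Vf$ is attained.
\end{thm}

The proof follows the pattern of Rudin's (1956) construction of $P$-points, with thick sets in place of infinite sets.

\begin{proof}
Up to relabeling, there are continuum many quadruples consisting of a game, a state $s$, a strategy $\sigma$ and a rational $\ve>0$. Index them by the ordinals $\alpha<\mathfrak c$. We construct thick sets $E_\alpha$ such that $E_\alpha\setminus E_{\alpha'}$ is finite whenever $\alpha'<\alpha$.

Suppose that this is done below $\alpha$. Any finite intersection of the sets already constructed contains the last of them, up to a finite set, and so is thick. Within the countable set of finite intervals of $\N$, consider the following subsets: the intervals of length at least $n$, for each $n$; and the intervals contained in $E_{\alpha'}$, for each $\alpha'<\alpha$. Their finite intersections are infinite. Principle (P) yields an infinite collection of intervals. Its union $E$ is thick, and $E\setminus E_{\alpha'}$ is finite for each $\alpha'<\alpha$. Apply Proposition \ref{prop:attack} to $E$ and the $\alpha$-th quadruple, and let $E_\alpha$ be the resulting set $E'$.

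The closed sets $\{\mu\in\I\mid\mu(E_\alpha)=1\}$ have the finite intersection property. Let $\mu^*$ belong to all of them. For each quadruple there is $\tau$ with $\mu^*(\sigma,\tau)(s)\le w(s)+\ve$. Hence $V_{\mu^*}\le w$. The reverse inequality holds for every charge in $\I$.
\end{proof}

Let $\overline w$ be the stationary guarantee of player 2, so that $w\le v\le\overline w$. Exchanging the roles of the players shows that the upper value $\inf_\tau\sup_\sigma\mu(\sigma,\tau)$ is at most $\overline w$ for every $\mu\in\I$, with equality for $\mu^*$. This gives the following.

\begin{corollary}
Assume {\rm(P)}. A game has a value at $s$ under every invariant charge if and only if $w(s)=\overline w(s)$, that is, if and only if both players have stationary $\ve$-optimal strategies at $s$ for all $\ve>0$.
\end{corollary}

\subsection{The Set of Lower Values}

\begin{proposition}\label{prop:interval}
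The set $\{V_\mu(s)\mid\mu\in\I\}$ is an interval that contains $v(s)$ and has infimum $\Vf(s)$. Under {\rm(P)}, it contains $[w(s),v(s)]$, and its minimum is $w(s)$.
\end{proposition}
\begin{proof}
For $\mu_0,\mu_1\in\I$, the lower value for $(1-\theta)\mu_0+\theta\mu_1$ is $1$-Lipschitz in $\theta$, because each payoff is. So the set is an interval. Let $\mu$ be a cluster point of the uniform distributions on $\{1,\ldots,N\}$. Its integral lies between the lower and the upper limit of the averages, so $V_\mu=v$. The last sentence follows from Theorem \ref{thm:fixed}.
\end{proof}

\subsection{The Role of the Axiom}

One might hope to replace $\mu^*$ with a limit of averages over sparse intervals. The game of Section \ref{sec:example}, in which $w(\textsf{high})=0$, shows that this fails. Suppose that $\mu$ is a cluster point of the uniform distributions on disjoint intervals $I_j$ with $\sum_j|I_j|^{-1/2}<\infty$. Let $p_t=\rho/|I_j|$ on $I_j$, and $p_t=0$ elsewhere. By \eqref{eq:example}, the average of $r_t$ over $I_j$ tends to zero. Letting $\rho\to0$ gives $V_\mu(\textsf{high})=1$. The next proposition, proved in Appendix B, shows what any successful construction must produce.

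\begin{proposition}\label{prop:ultra}
Suppose that $\Vf(\textsf{high})<1$ in the game of Section \ref{sec:example}. Then there is a free ultrafilter $\mathcal U$ on $\N$ such that every nonnegative sequence $p$ with $\sum_tp_t^{3/2}<\infty$ is summable over some set in $\mathcal U$.
\end{proposition}

Fla\v{s}kov\'a (2006) constructs in ZFC an ultrafilter with the weaker property that concerns only the sequences $p_t=1/f(t)$, with $f:\N\to\N$ injective. We do not know whether the ultrafilter of Proposition \ref{prop:ultra} can be obtained in ZFC.

\section{Extension: Discounting and Automata}\label{sec:ext}

Theorem \ref{thm:robust} can be stated without charges. Suppose that the payoff stream must be acceptable, in ex ante terms, to a discounting evaluator who starts counting at an arbitrary date.

\begin{corollary}\label{cor:discount}
For every initial state $s$,
\[
\sup_\sigma\ \sup_{\delta\in(0,1)}\ \inf_\tau\ \inf_{m\ge0}\ (1-\delta)\sum_{t=1}^\infty\delta^{t-1}\gamma_{m+t}=w(s).
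\]
\end{corollary}
\begin{proof}
Integrating the discounted sum over $m$, with respect to $\mu\in\I$, gives $\mu(\sigma,\tau)(s)$. So the left side is at most $\Vr(s)=w(s)$. Conversely, if $x$ secures $f$, then by \eqref{eq:telescope} each discounted sum is at least $f(s)-2(1-\delta)\|h\|_\infty$. Now apply Lemma \ref{lem:secure}.
\end{proof}

The theorem also bears on the ordinary average criterion. A \textbf{finite automaton} for player 1 has a finite memory, which player 2 does not observe. Its mixed action depends on the memory and the state. The memory is updated at random, as a function of the old memory, the old and new states, and the actions. Seen from the public history, such a strategy may use infinitely many mixed actions and have unbounded recall.

\begin{corollary}\label{cor:automata}
If $\sigma$ is a finite automaton, then $\inf_\tau\liminf_N\frac1N\sum_{t\le N}\gamma_t\le w(s)$ from every initial state $s$.
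\end{corollary}
The proof is in Appendix B.

\section{Conclusion}

In a finite stochastic game, whatever memory and the calendar add to a player's guarantee depends on which long stretches of time are counted. If all must be protected, only the stationary guarantee remains. Under (P), this stays true when the player knows the evaluation.

Two questions are left open. The first is whether $\Vf=\Vr$ can be proved in ZFC. By Theorem \ref{thm:fixed} it cannot be refuted there, and by Proposition \ref{prop:ultra} a proof would have to construct a special ultrafilter. The second concerns the other end of the interval of lower values: our results do not say whether it can exceed $v$.

\section*{Appendix A: Proofs for Section 3 (The Robust Guarantee)}

We use the multichain optimality equations (Puterman, 1994, Section 9.1). In a finite Markov decision process with optimal long-run average reward $u$, there is a function $h$ such that, at every state $s$,
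\[
u(s)=\max_a Pu(s,a),\qquad u(s)+h(s)=\max_{a:\,Pu(s,a)=u(s)}\{g(s,a)+Ph(s,a)\}.
\]
The same holds with minima for a minimizer.

\subsection*{Proof of Lemma \ref{lem:secure}}
Against a stationary $x$, player 2 faces a finite decision process. Its optimality equations say that $x$ secures $w_x$. A secured function remains secured if we subtract a positive constant from it.

Suppose that $x$ and $x'$ secure $f$ and $f'$, by means of $h$ and $h'$, and that $f(s)\ne f'(s)$ for all $s$. Use $(x,h)$ where $f>f'$, and $(x',h')$ elsewhere. We claim that this secures $F:=\max\{f,f'\}$. At a state with $f(s)>f'(s)$, we have $PF\ge Pf\ge f(s)=F(s)$. Equality forces $Pf=f(s)$, and $f>f'$ at every possible next state. So \eqref{eq:sub2} is inherited from $(f,h)$. The other states are symmetric.

For each $s$, choose $x^s$ with $w_{x^s}(s)>w(s)-\theta/2$. Subtract constants in $(0,\theta/2)$ from the functions $w_{x^s}$, so that no two of them agree at any state. Their maximum is secured, and it is at least $w-\theta$. It is at most $w$, like every secured function. \qed

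\subsection*{Proof of Lemma \ref{lem:trap}}
For $s\in Z$, let $B(s)$ be the set of actions $b$ such that $q(Z\mid s,x,b)=1$ for all $x\in X_Z(s)$. Define the polytope
\[
X(s):=\{x\in\Delta A\mid Pw(s,x,b)\ge c\ \ \forall b\in B,\quad q(Z\mid s,x,b)=1\ \ \forall b\in B(s)\}.
\]
It contains $X_Z(s)$. For each $b\notin B(s)$, some $x\in X_Z(s)$ has $q(Z\mid s,x,b)<1$, and hence $Pw(s,x,b)>c$. By averaging, there is $x^\circ_s\in X(s)$ with $Pw(s,x_s^\circ,b)>c$ for all $b\notin B(s)$. Since some action is free at $(s,x^\circ_s)$, the set $B(s)$ is nonempty.

Consider the finite stochastic game on $Z$ in which player 1 chooses a vertex of $X(s)$, and player 2 chooses from $B(s)$. Let $v_\delta$ be its normalized $\delta$-discounted value, and let $x^\delta$ and $y^\delta$ be stationary optimal strategies (Shapley, 1953).

\emph{Step 1: $\min_Z v_\delta\le c$ for every $\delta$.} Suppose not, and put $h=\delta v_\delta/(1-\delta)$. Optimality of $x^\delta$ gives
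\[
g(s,x^\delta_s,b)+Ph(s,x^\delta_s,b)-h(s)\ge v_\delta(s)>c\quad\text{for all }s\in Z,\ b\in B(s).
\]
Let $x_s=(1-\rho)x^\delta_s+\rho x^\circ_s$, with $\rho>0$ small. Then the pairs with $b\in B(s)$ satisfy (ii) of Lemma \ref{lem:improve} for some $\theta>0$, and all other pairs satisfy (i). This is impossible.

\emph{Step 2.} Let $y$ be the limit of $y^\delta$ along some sequence $\delta\to1$. Against $y$, player 1 faces a finite decision process on $Z$. Let $(u,h)$ solve its optimality equations. We claim that $\min_Zu\le c$. Some stationary $x$ satisfies
\[
g(s,x_s,y_s)+Ph(s,x_s,y_s)-h(s)=u(s)\quad\text{for all }s\in Z.
\]
Suppose that $\min_Zu>c+\theta$ for some $\theta>0$. Then, far along the sequence, the left side still exceeds $c+\theta$ when $y$ is replaced by $y^\delta$. So the discounted payoff of $(x,y^\delta)$ is at least $c+\theta-2(1-\delta)\|h\|_\infty$ from every state. This payoff is at most $v_\delta$, which contradicts Step 1.

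\emph{Step 3.} Let $T$ be the set of states at which $u$ is smallest. For $s\in T$ and every vertex $x$ of $X(s)$, the inequality $Pu(s,x,y_s)\le u(s)$ forces $q(T\mid s,x,y_s)=1$, and is therefore an equality. The second optimality equation then gives $g(s,x,y_s)+Ph(s,x,y_s)-h(s)\le u(s)\le c$. By linearity, \eqref{eq:trap} holds for all $x\in X(s)$. Extend $y$ and $h$ arbitrarily outside $Z$. \qed

\subsection*{Proof of Lemma \ref{lem:window}}
Let $\Theta$ be the set of strategies of player 2 that agree with $\tau^0$ before date $t_0$. Write $k_t$ for the position at date $t$. It is a function of the history, so player 2 may condition on it. Put
\[
\Phi:=\inf\{\E_{\sigma,\tau}\varphi(s_t)\mid\tau\in\Theta,\ t\ge t_0\}\le e .
\]
For $j\ge1$, let $L_j$ be the set of laws of $k_t$ under $(\sigma,\tau)$, where
\[
\tau\in\Theta,\qquad t\ge t_0,\qquad \{t,\ldots,t+j\}\subset E,\qquad \E_{\sigma,\tau}\varphi(s_t)<\Phi+1/j .
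\]
This set is nonempty. Indeed, once player 2 has brought the expectation of $\varphi$ below $\Phi+1/j$, he keeps it there by playing free actions, by \eqref{eq:jensen}, and $E$ contains long intervals arbitrarily late. The sets $L_j$ decrease. So the intersection $L$ of their weak closures is a nonempty compact set of probability measures on $\K$.

\emph{Step 1: every $\nu\in L$ is carried by safe positions, and $\int\varphi\,d\nu=\Phi$.} Let $\nu'\in L_j$. From date $t$, player 2 can minimize the expectation of $\varphi$ after $N$ further stages, and the resulting strategy lies in $\Theta$. Hence
\[
\Phi\le\int m_N\,d\nu'\le\int\varphi\,d\nu'<\Phi+1/j .
\]
Both integrands are continuous, so $\int m_N\,d\nu=\int\varphi\,d\nu=\Phi$ for every $N$. As $m_N\le\varphi$, the claim follows.

\emph{Step 2: a rule that preserves $L$.} Order the viable sets, and define a Borel map $\beta:\K\to\Delta B$ as follows. If $k=(s,\sigma')\in\C$, let $\beta(k)=y^Z_s$ for the first $Z$ with $k\in\C_Z$. Otherwise, let $\beta(k)$ be uniform on the actions that are free at $k$. Write $\nu\beta$ for the law of the next position when the current one has law $\nu$ and player 2 uses $\beta$. We show that $\nu\beta\in L$ whenever $\nu\in L$.

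The rule $\beta$ uses only free actions. By Step 1 and Lemma \ref{lem:safe}, $\int\varphi\,d(\nu\beta)=\Phi$. Fix $j$, and an open neighborhood $O$ of $\nu\beta$ on which the integral of $\varphi$ is below $\Phi+1/j$. Continuous maps $\K\to\Delta B$ approximate $\beta$ in $L^1(\nu)$, so some continuous $\beta'$ has $\nu\beta'\in O$. The map $\nu'\mapsto\nu'\beta'$ is weakly continuous, and $\nu$ lies in the closure of $L_{j+1}$. Hence $\nu'\beta'\in O$ for some $\nu'\in L_{j+1}$.

Let $(\tau,t)$ generate $\nu'$. If player 2 follows $\tau$ before date $t$ and uses $\beta'$ at date $t$, then $k_{t+1}$ has law $\nu'\beta'$. Moreover $\{t+1,\ldots,t+1+j\}\subset E$. So $\nu'\beta'\in L_j\cap O$. Since $j$ is arbitrary and $O$ can be taken arbitrarily small, $\nu\beta\in L$.

\emph{Step 3: some $\nu^*\in L$ has $\nu^*(\C)=1$.} As $\C$ is closed, $\nu(\C)$ is upper semicontinuous in $\nu$. Let $\nu^*$ maximize it over $L$. Under $\beta$, the set $\C$ is never left. By Lemma \ref{lem:reach}, it is entered with positive probability from every safe position. So if $\nu^*(\C)<1$, then $\nu^*\beta^N(\C)>\nu^*(\C)$ for some $N$. But $\nu^*\beta^N\in L$ by Step 2, a contradiction.

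\emph{Step 4: the window.} For a position $k=(s,\sigma')$ and a viable set $Z$, let $\E^{k,Z}$ and $\gamma_u^{k,Z}$ denote expectations and expected payoffs when play starts at $k$ and player 2 follows $y^Z$. Define
\[
D(k):=\min_Z\Big\{\big|\E^{k,Z}\varphi(s_{n+1})-\varphi(s)\big|
+\sum_{J}\Big(\sum_{u\in J}\gamma^{k,Z}_u-|J|\,w(s)-K\Big)^+\Big\},
\]
where $J$ ranges over the nonempty intervals in $\{1,\ldots,n\}$. The function $D$ is continuous, and it vanishes on $\C$ by \eqref{eq:intrap}. So $\int D\,d\nu^*=0$.

Take $j\ge\max\{n,2/\kappa\}$, and $\nu'\in L_j$ with $\int D\,d\nu'<\kappa/2$. Let $(\tau',t)$ generate $\nu'$. Let $\tau$ follow $\tau'$ before date $t$, and from then on follow $y^Z$, for a set $Z$ that attains the minimum in $D(k_t)$. Then $W\subset E$ and
\[
\E\varphi(s_{t+n})\le\Phi+1/j+\kappa/2\le e+\kappa .
\]
Since $w\le\varphi+\eta$, every nonempty interval $J\subset W$ satisfies
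\[
\sum_{u\in J}\gamma_u\le|J|\,\E w(s_t)+K+\kappa/2\le|J|(e+\eta+\kappa)+K .
\]
This completes the proof. \qed

\section*{Appendix B: Proofs for Sections 4 and 5}

\subsection*{Proof of Proposition \ref{prop:ultra}}
Take $\mu\in\I$ with $V_\mu(\textsf{high})<1$. Let $\mathcal P$ be the set of nonnegative sequences with $\sum_tp_t^{3/2}<\infty$. Call $F\subset\N$ \textit{$p$-small} if $\sum_{t\in F}p_t<\infty$, and let $a(p)$ be the supremum of $\mu(F)$ over the $p$-small sets. The supremum is attained. To see this, take a maximizing sequence $F_i$, delete finitely many points from each so that $\sum_{t\in F_i}p_t<2^{-i}$, and form the union.

Let player 1 use $\sigma^{\rho p}$, with $\rho>0$ small. By \eqref{eq:example}, each set $\{t\mid r_t\ge\zeta\}$ with $\zeta>0$ is $p$-small, so $\int r_t\,\mu(dt)\le a(p)$. Letting $\rho\to0$ gives $V_\mu(\textsf{high})\ge1-a(p)$. Hence $a^*:=\inf_{p\in\mathcal P}a(p)>0$.

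Take $p^i\in\mathcal P$ with $a(p^i)\to a^*$, and weights $\rho_i>0$ with $p^*:=\sum_i\rho_ip^i\in\mathcal P$. A $p^*$-small set is $p^i$-small for all $i$, so $a(p^*)=a^*$. Let $F^*$ be $p^*$-small, with $\mu(F^*)=a^*$. The sets $F$ with $\mu(F^*\setminus F)=0$ form a proper filter that contains all cofinite sets. Extend it to an ultrafilter $\mathcal U$.

Given $p\in\mathcal P$, there is a $(p^*+p)$-small set $F$ with $\mu(F)\ge a^*$. As $F\cup F^*$ is $p^*$-small, its measure is at most $a^*$. So $\mu(F^*\setminus F)=0$. Thus $F\in\mathcal U$, and $F$ is $p$-small. \qed

\subsection*{Proof of Corollary \ref{cor:automata}}
Against the automaton, player 2 faces a finite partially observed decision process, whose hidden state consists of the state and the memory. Let $u_n(\pi)$ be its lowest expected $n$-stage average payoff, given the belief $\pi$. Rosenberg, Solan and Vieille (2002) prove that $u_n(\pi)$ converges to a limit $u(\pi)$, and that for every $\ve>0$ one strategy achieves $u(\pi)$, up to $\ve$, for all long horizons. So the left side of the claimed inequality is at most $u(\pi_1)$, where $\pi_1$ is the initial belief. The functions $u_n$ are $1$-Lipschitz, so $\ve_n:=\|u_n-u\|_\infty\to0$.

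Fix any $\tau$, and let $\pi_t$ be the belief at date $t$. We have $(m+N)u_{m+N}(\pi_1)\le m+N\,\E u_N(\pi_{m+1})$. Letting $N\to\infty$ gives $u(\pi_1)\le\E u(\pi_{m+1})$. Hence, for all $m$ and $n$,
\[
\frac1n\sum_{t=m+1}^{m+n}\gamma_t\ge\E u_n(\pi_{m+1})\ge u(\pi_1)-\ve_n .
\]
Integrating over $m$ shows that $\mu(\sigma,\tau)(s)\ge u(\pi_1)$ for all $\mu\in\I$. By Kuhn's theorem, the automaton is equivalent to a behavior strategy. Therefore $u(\pi_1)\le\Vr(s)=w(s)$. \qed

\end{document}
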